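# Short proofs of the alphabet bounds for block parallel addition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frougny, Heller, Pelantová and Svobodová proved lower and upper bounds on the alphabets that allow block parallel addition. They deduced that a $d$-bonacci base needs exactly three digits with blocks, and at least $d+1$ without. We give short, self-contained proofs. Both of their lower bounds follow from one observation: on an infinite input, a parallel adder must leave room to raise and to lower its output. The proofs also remove several hypotheses.

## 1. Definitions and results

Fix a base $\beta$ with $|\beta|>1$. An *alphabet* is a finite set of at least two consecutive integers containing $0$.

A *word* is a bounded integer sequence $u=(u_j)_{j\in\mathbb Z}$ with $u_j=0$ for all sufficiently negative $j$. It is *finite* if it has finitely many nonzero digits. If $u_j=0$ for $j\le0$, we write $u=\bullet u_1u_2\cdots$. The *value*, *heads* and *tails* of $u$ are

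$$[u]=\sum_j u_j\beta^{-j},\qquad H_n(u)=\sum_{j\le n}u_j\beta^{n-j},\qquad T_n(u)=\sum_{j>n}u_j\beta^{n-j},$$

so $H_n(u)+T_n(u)=\beta^n[u]$. Words are added digit by digit. We write $u\sim u'$ if $u_j=u'_j$ for all large $j$. The set of values of finite words over $B$ is $\operatorname{Fin}_B(\beta)$.

Cut $\mathbb Z$ into blocks of length $k$. A *$k$-block conversion* from $D$ to $A$ is a map $D^{\mathbb Z}\to A^{\mathbb Z}$ such that:

- each output block is one fixed function of the input blocks within a fixed distance of it;
- finite words go to finite words of the same value.

*$k$-block parallel addition on $A$*, a notion due to Kornerup, is a $k$-block conversion from $A+A$ to $A$. It is *3-local* if an output block depends only on the corresponding input block and its two neighbours. In [1] a block is identified with the number it represents. That definition is equivalent to ours: fix one digit string for each such number, taking the zero string for $0$.

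For real $\beta>1$, the Rényi expansion $d_\beta(1)=t_1t_2\cdots$ is defined by

$$\tau_0=1,\qquad \beta\tau_{i-1}=t_i+\tau_i,\qquad t_i\in\mathbb Z,\quad 0\le\tau_i<1\quad(i\ge1).$$

Thus $[\bullet t_1t_2\cdots]=1$. Trailing zeros are omitted. The base has *property (PF)* if sums of positive numbers with finite greedy expansions again have finite greedy expansions.

The main results of [1] are a pair of lower bounds, an upper bound, and their application to $d$-bonacci bases. We prove all three, in the following form.

**Theorem 1 (lower bounds).** Let $\beta>1$, and suppose that $\{0,\dots,M\}$ allows block parallel addition.

(a) If $d_\beta(1)=t_1\cdots t_m$ with $m\ge2$, then $M\ge t_1+\min_{i\le m}t_i$.

(b) If $d_\beta(1)$ is infinite, then $M\ge 2t_1-1-\max_{i\ge2}t_i$.

**Theorem 2 (upper bounds).**

(a) Let $\beta$ be any base and $B$ an alphabet. Suppose there are integers $\ell,s\ge0$ such that the sum of any two words over $B$ supported in an interval $[i,j]$ has the value of a word over $B$ supported in $[i-\ell,j+s]$. Then $B+B$ allows 3-local $k$-block parallel addition with $k=2(\ell+s)$.

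(b) Let $\beta>1$ and $B=\{0,\dots,b\}$. If $\operatorname{Fin}_B(\beta)$ is closed under addition, then $\{0,\dots,2b\}$ and $\{-b,\dots,b\}$ allow $k$-block parallel addition for all large $k$. The hypothesis holds with $b=\lfloor\beta\rfloor$ if $\beta$ has property (PF), or if $t_1\ge t_2\ge\cdots$.

**Theorem 3 ($d$-bonacci bases).** Let $d\ge2$, and let $\beta>1$ satisfy $\beta^d=\beta^{d-1}+\dots+\beta+1$.

(a) Block parallel addition is possible on $\{0,1,2\}$ and on $\{-1,0,1\}$, and on no two-letter alphabet.

(b) If $A$ allows 1-block parallel addition, then $\#A\ge d+1$.

(c) For $d=3$, there is a 3-local 14-block parallel addition on $\{0,1,2\}$.

### Previous results and what is new

Numbering and comparisons refer to the arXiv version of [1]. Its proofs are the simplest I know of. The later papers [3, 4] treat non-integer alphabets and expanding bases.

**Lower bounds.** Theorem 3.3 of [1] is Theorem 1(a) under the assumption $t_m=\min t_i$. Theorem 3.10 of [1] is Theorem 1(b) for eventually periodic expansions that satisfy one of three conditions, each implying $\max_{i\ge2}t_i=t_2$. These two theorems have the longest proofs in [1]. They use Parry's lexicographic criterion, a lemma, and six auxiliary statements about the representations of particular numbers.

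We keep the strategy of comparing two inputs that look alike, and our test words are adapted from those of [1]. The new step is to use infinite inputs and Lemma 1(iii). The entire output is then forced, so no representations have to be classified. Each bound reduces to one inequality and one identity, and the extra hypotheses disappear.

**Upper bounds.** Theorem 2(a) is Theorem 4.1 of [1]. Our construction is theirs, reduced to a remark about even and odd blocks.

Theorem 2(b) for (PF) bases is Proposition 4.3 of [1]. The proof there uses the Pisot property, a two-case decomposition into $\beta$-integers, Bernat's theorem on fractional digits [5], and a transfer result from [2]. We use one finiteness argument for both ends of a block, and assume only closure under addition.

**The $d$-bonacci bases.** Theorem 3 comes from Corollary 4.6 and Example 4.7 of [1], which further rely on [2, 6, 7]. No result from those papers is assumed here.

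The explicit algorithms of [1] for quadratic bases, which show that Theorem 1 is sharp, are separate results and are not reproved.

## 2. The lower bounds

In this section $\beta>1$ is real.

**Lemma 1.** Suppose that $A=\{L,\dots,M\}$, with $M\ge1$, allows $k$-block parallel addition. For every $N\ge1$ there is a $k$-block conversion $\varphi$ from $\{0,\dots,N\}$ to $A$. For all words $u,u'$ over $\{0,\dots,N\}$:

(i) $[\varphi(u)]=[u]$;

(ii) if $u\sim u'$, then $\varphi(u)\sim\varphi(u')$;

(iii) if $u$ is not finite and its digits are less than $N$, then

$$\frac{L}{\beta-1}<T_n(\varphi(u))<\frac{M}{\beta-1}\qquad\text{for every }n.$$

*Proof.* Split the input digitwise into $N$ words over $\{0,1\}$ and add them one at a time. This defines $\varphi$. There is an $r$ such that output digit $j$ depends only on the input digits in $[j-r,j+r]$. This gives (ii). It also gives (i), by truncating $u$ and passing to the limit.

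For (iii), choose $j>n+r$ with $u_j>0$. Replacing $u_j$ by $u_j\pm1$ changes the value by $\pm\beta^{-j}$, but changes no output digit at a position $\le n$. So both numbers $T_n(\varphi(u))\pm\beta^{n-j}$ are tails of words over $A$. All such tails lie in $\big[\frac{L}{\beta-1},\frac{M}{\beta-1}\big]$. ∎

Now let $A=\{0,\dots,M\}$ allow block parallel addition, and put $R=M/(\beta-1)$. Fix $\varphi$ with $N=2t_1+1$, which exceeds every input digit used below.

Call a word $w=\bullet w_1w_2\cdots$, with arbitrary integer digits, *forced* if

$$[w]\le1\qquad\text{and}\qquad R-1\le T_n(w)\le1\quad\text{for all }n\ge1.$$

**Lemma 2.** If $u$ is as in Lemma 1(iii) and has the same value as a forced word $w$, then $\varphi(u)=w$.

*Proof.* All tails of $v=\varphi(u)$ lie in the open interval $(0,R)$. In particular $H_0(v)=[w]-T_0(v)<1$, so $v_j=0$ for $j\le0$. If $v$ and $w$ first differed at a position $n\ge1$, we would have

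$$v_n-w_n=T_n(w)-T_n(v)\in(-1,1),$$

which is impossible for a nonzero integer. ∎

This last step is the familiar "switch region" argument for unique expansions; see, for example, [8].

**Proof of Theorem 1(a).** Put $\mu=\min_{i\le m}t_i$ and suppose that $M\le t_1+\mu-1$. Let

$$w=\bullet\big(t_1\cdots t_{m-1}(t_m-1)\big)^\omega,\qquad w'=\bullet\,0\,w_1w_2\cdots,$$

where $\omega$ denotes infinite repetition. Then $T_n(w)=\tau_{n\bmod m}$ for $n\ge0$. In particular $[w]=1$ and $[w']=1/\beta$.

For $0\le i<m$ we have $\mu/\beta\le t_{i+1}/\beta\le\tau_i\le1$. Hence $\beta=t_1+\tau_1\ge t_1+\mu/\beta$, and

$$(\beta-1)\Big(1+\frac\mu\beta\Big)=\beta-\frac\mu\beta+\mu-1\ \ge\ t_1+\mu-1\ \ge\ M.$$

Thus $R-1\le\mu/\beta$, so $w$ and $w'$ are forced.

The word $u=w'+\bullet(t_1-1)t_2\cdots t_m$ has value $1$, and $u\sim w'$. Lemmas 1 and 2 give

$$w=\varphi(u)\sim\varphi(w')=w'.$$

So $T_n(w)=T_n(w')=T_{n-1}(w)$ for all large $n$. This contradicts $\tau_1<1=\tau_0$. ∎

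**Proof of Theorem 1(b).** Put $c=t_1-1$ and $t=\max_{i\ge2}t_i$, and suppose that $M\le2c-t$. Then $1\le c\le\beta-1$, and

$$R-1\le\frac{M-c}{\beta-1}\le\frac{c-t}{\beta-1},\qquad \frac{c}{\beta-1}\le1.$$

Consider

$$w=\bullet\,1\,c\,(c-t_2)(c-t_3)\cdots,\qquad w'=\bullet\,c\,c\,c\cdots.$$

All their digits are at most $c$, and all digits after the first are at least $c-t$. So both words are forced.

The word $u=\bullet\,0\,(c+t_1)\,c\,c\cdots$ has the same value as $w$, because $u-w=\bullet(-1)t_1t_2\cdots$ has value $0$. Also $u\sim w'$, so again

$$w=\varphi(u)\sim\varphi(w')=w'.$$

Thus $t_i=0$ for all large $i$, a contradiction. ∎

**Remark.** The strict inequalities in Lemma 1(iii) matter when $m=2$ and $M=t_1+t_2-1$, because then $R=1+t_2/\beta$ exactly. The inequality $\bullet M^\omega<1\bullet(t_m-1)t_1$ used in the arXiv proof of [1, Theorem 3.3] fails in this case. The proof above covers it without change.

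## 3. The upper bounds

Write $4B=B+B+B+B$. Say that $B$ has *overhang $(p,q)$* if every word over $4B$ supported in an interval $[i,j]$ has the value of a word over $B$ supported in $[i-p,j+q]$.

**Lemma 3.** If $B$ has overhang $(p,q)$ and $k\ge p+q$, then $B+B$ allows 3-local $k$-block parallel addition. If moreover $B=\{0,\dots,b\}$, then $\{-b,\dots,b\}$ allows $k$-block parallel addition.

*Proof.* Rewrite each input block separately, by a fixed table, as a word over $B$ with overhang $(p,q)$. Leave blocks that are already over $B$ unchanged. The rewritten even-numbered blocks do not overlap, so they form one word over $B$. The same holds for the odd-numbered blocks. The sum of these two words defines a 3-local conversion $\psi$ from $4B$ to $B+B$.

Now let $B=\{0,\dots,b\}$, and let $\mathbf b$ be the constant sequence with digit $b$. For finite $u$, only finitely many blocks of $u+\mathbf b$ are changed, and each change preserves the value. So $u\mapsto\psi(u+\mathbf b)-\mathbf b$ is a conversion from $\{-b,\dots,3b\}$ to $\{-b,\dots,b\}$.

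Thus we can add a word over $B$ to a word over $\{-b,\dots,b\}$. By symmetry we can also subtract one. Every word over $\{-2b,\dots,2b\}$ splits digitwise as $x+y-z$, with $x$ over $\{-b,\dots,b\}$ and $y,z$ over $B$. So two passes suffice. ∎

**Proof of Theorem 2(a).** Write a word over $4B$ as $(x_1+x_2)+(x_3+x_4)$, with each $x_i$ over $B$. The hypothesis gives overhang $(2\ell,2s)$. Apply Lemma 3. ∎

The next lemma uses the bounded-conjugates argument known from automata that recognize representations of zero; see [9].

**Lemma 4.** Let $\beta>1$ and $B=\{0,\dots,b\}$. If $\operatorname{Fin}_B(\beta)$ is closed under addition, then $B$ has overhang $(p,q)$ for some $p,q$.

*Proof. Step 1: $\beta$ is algebraic and has no conjugate of modulus $1$.* Every positive integer $N$ is a finite sum $\sum a_j\beta^j$ with $a_j\in B$. Taking $N=b+1$ shows that $\beta$ is algebraic. Let $f$ be its minimal polynomial.

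Suppose $f(\gamma)=0$ with $|\gamma|=1$. Then $f(1/\gamma)=f(\bar\gamma)=0$. So $f(1/X)$ vanishes at $\gamma$, and therefore at $\beta$. Thus $1/\beta$ is also a conjugate of $\beta$, and

$$N=\sum a_j\beta^j=\sum a_j\beta^{-j}=\sum a_j\gamma^j.$$

The first two sums show that $a_j=0$ for $|j|>\log_\beta N$. The third then gives $N\le b(2\log_\beta N+1)$, which is false for large $N$.

*Step 2: a finite set.* Let $F$ be the set of numbers $x=P(\beta)=Q(1/\beta)$, where $P$ and $Q$ are integer polynomials with coefficients in $[-4b,4b]$.

Such an $x$ is an algebraic integer. Indeed, for $n\ge\deg P,\deg Q$, multiplication by $x$ preserves $\sum_{|j|\le n}\mathbb Z\beta^j$: use $P$ when $j\le0$ and $Q$ when $j>0$.

The conjugates $P(\gamma)=Q(1/\gamma)$ of $x$ are bounded independently of $x$: use $P$ when $|\gamma|<1$ and $Q$ when $|\gamma|>1$. So the minimal polynomials of the elements of $F$ have bounded degree and bounded integer coefficients. Hence $F$ is finite.

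*Step 3: the overhang.* Let $u$ be a word over $4B$ supported in $[i,j]$. By closure, some finite word $v$ over $B$ has the same value. The two parts of $v$ outside $[i,j]$ satisfy

$$H_{i-1}(v)=T_{i-1}(u-v)\in F,\qquad T_j(v)=H_j(u-v)\in F.$$

Replace each part by a shortest string over $B$, on the same side, with the same value. Since $F$ is finite, the lengths of these strings are bounded. ∎

**Proof of Theorem 2(b).** The first assertion follows from Lemmas 3 and 4. It remains to check closure for $b=\lfloor\beta\rfloor=t_1$. Under (PF), every finite sum of powers of $\beta$ has a finite greedy expansion, so closure is immediate.

Suppose that $t_1\ge t_2\ge\cdots$. Closure in this case is due to Frougny and Solomyak [7]; here is a short rewriting proof. The identity

$$t_1+1=\beta+\sum_{i\ge1}(t_i-t_{i+1})\beta^{-i}\tag{1}$$

expresses $t_1+1$ as a sum of at most $t_1+1$ powers of $\beta$, with repetitions allowed.

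Let $x$ be a sum of $n$ powers of $\beta$. There are only finitely many ways to write $x$ as a sum of at most $n$ powers. This follows by induction on $n$, because the largest term lies in $[x/n,x]$.

Choose the way whose multiplicities, read from the highest power down, are lexicographically greatest. If some $\beta^j$ occurred more than $t_1$ times, (1) multiplied by $\beta^j$ would give a greater one. Hence $x\in\operatorname{Fin}_B(\beta)$. ∎

## 4. The $d$-bonacci bases

Here $\tau_i=\beta^{-1}+\dots+\beta^{-(d-i)}$ for $0\le i\le d$, so $d_\beta(1)=1^d$.

**Proof of Theorem 3(a).** Theorem 2(b), with $b=1$, gives both three-letter alphabets. Theorem 1(a) excludes $\{0,1\}$. Negating all digits then excludes $\{-1,0\}$. ∎

**Proof of Theorem 3(b).** The polynomial $f=X^d-X^{d-1}-\dots-1$ is irreducible, by the following classical argument. We have $(X-1)f=X^{d+1}-2X^d+1$. Rouché's theorem, on circles of radius slightly greater than $1$, places $d$ of its roots in the closed unit disc. A root $z$ on the unit circle satisfies $|2-z|=1$, so $z=1$. Since $f(1)=1-d\ne0$, all roots of $f$ other than $\beta$ lie in the open disc. A nonconstant monic integer factor of $f$ not vanishing at $\beta$ would have a nonzero constant term of modulus less than $1$, which is impossible.

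We now combine Lemma 1 with the congruence idea of [2]. Negating if necessary, let $A=\{L,\dots,M\}$ with $M\ge1$. Take $\varphi$ with $k=1$ and $N=d$.

For $1\le c\le d-1$, the word $\varphi(\bullet ccc\cdots)$ is eventually constant, say with digit $c'$. Lemma 1(iii) gives $L<c'<M$. Lemma 1(i) gives $(c-c')/(\beta-1)=g(\beta)$ for some $g\in\mathbb Z[X,X^{-1}]$. So $f$ divides $c-c'-(X-1)g$ in this ring. Setting $X=1$ yields $c'\equiv c\pmod{d-1}$.

Thus at least $d-1$ integers lie strictly between $L$ and $M$, and $\#A\ge d+1$. ∎

**Proof of Theorem 3(c).** By Lemma 3, it suffices to show that $\{0,1\}$ has overhang $(3,11)$. We estimate a conjugate, in the spirit of [10].

Let $x=\sum_{j=0}^n u_j\beta^j>0$ with $0\le u_j\le4$. By the closure proved above, $x$ is a finite sum of distinct powers of $\beta$. Choose such a sum with the fewest terms. It contains no three consecutive powers, because the digits $0111$ can be replaced by $1000$. Its highest exponent is at most $n+3$, since $x<4\beta^{n+1}/(\beta-1)<\beta^{n+4}$.

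Suppose its lowest exponent is $-s$ with $s\ge12$. Multiply by $\beta^s$, and replace $\beta$ by its conjugate $\gamma\approx-0.41964338+0.60629073\,\mathrm i$. This gives

$$z:=\sum_{j=0}^{11}a_j\gamma^j=\sum_{j\ge12}c_j\gamma^j,$$

where $a_j\in\{0,1\}$, $a_0=1$, $a_1a_2=0$ and $-1\le c_j\le4$.

We have $|\gamma|^{12}=\beta^{-6}<0.026$, $|\gamma|<\frac34$, $|1-\gamma|>\frac32$ and $|c_j-\frac32|\le\frac52$. Therefore

$$|z|\le|\gamma|^{12}\left(\frac{3/2}{|1-\gamma|}+\frac{5/2}{1-|\gamma|}\right)<0.286.$$

On the other hand, put $e_j=\operatorname{Re}\big((1-\mathrm i/5)\gamma^j\big)$. These numbers satisfy $e_{j+3}=e_{j+2}+e_{j+1}+e_j$, and their first values are:

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\lfloor1000e_j\rfloor$ | 1000 | −299 | −294 | 408 | −184 | −69 | 156 | −95 | −6 | 56 | −45 | 6 |

Since $|1-\mathrm i/5|<1.02$ and $a_1a_2=0$,

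$$1.02\,|z|\ \ge\ \sum_{j=0}^{11}a_je_j\ \ge\ \frac{1000-299-184-69-95-6-45}{1000}=0.302.$$

This gives $|z|>0.296$, a contradiction. ∎

**Remark.** Theorem 3.1 of [1] says that a base with a conjugate $\gamma$ of modulus $1$ allows no block parallel addition. This also has a short proof. Start with the digit $1$ or $-1$ and double it $n$ times with the adder. The result represents $\pm2^n$ with $O(n)$ bounded digits. Replacing $\beta$ by $\gamma$ gives $2^n=O(n)$, which is false.
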